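\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\kb}{\bar\kappa}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ve}{\mathbf e}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\bf Ground states for the $N$-coupled fermionic Schr\"odinger system:\\ the binding conjecture in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the fermionic nonlinear Schr\"odinger system
\[
-u_j''-\Big(\sum_{i=1}^N u_i^2\Big)^{p-1}u_j=-\ka_j^2u_j\quad\hbox{in }\R,\qquad \int_\R u_iu_j=\delta_{ij}.
\]
We prove that its least energy is strictly subadditive in $N$, and is attained, for every $N$ and every $1<p<2$. This settles the binding conjecture of Gontier, Lewin and Nazar in dimension one, and the range of $p$ is optimal. The proof is an induction on $N$, based on a strict upper bound for the least energy. Earlier proofs of such a bound required two clusters of particles to decay at comparable rates. We remove this requirement by showing that a ground state attracts the tail of a more slowly decaying cluster.

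\medskip\noindent{\it Key words:} Fermionic Schr\"odinger system; Orthonormal functions; Ground state; Binding inequality.
\end{abstract}

\section{Introduction}

This paper is concerned with the $N$-coupled system
\begin{equation}\label{system}
\left\{\begin{aligned}
&-u_j''-\rho^{p-1}u_j=-\ka_j^2u_j\quad\hbox{in }\R,\qquad \rho=\sum_{i=1}^N|u_i|^2,\\
&u_j\in H^1(\R),\qquad \langle u_i,u_j\rangle_{L^2}=\delta_{ij},\qquad i,j=1,\dots,N.
\end{aligned}\right.
\end{equation}
It describes $N$ fermions with a local attraction, and the orthonormality expresses the Pauli principle. Its analogues in $\R^d$ occur in Kohn--Sham theory and in the study of Lieb--Thirring inequalities, see \cite{FGL,GLN}.

We write $V=\rho^{p-1}$ and $H=-\partial_x^2-V$. Following \cite{GLN}, a solution $\vu=(u_1,\dots,u_N)$ is a \emph{ground state} if $-\ka_1^2<\dots<-\ka_N^2<0$ are the first $N$ eigenvalues of $H$. These eigenvalues are simple, so we take the $u_j$ real. We call $\ka_N>0$ the \emph{decay rate} of $\vu$. Ground states arise as minimizers of the least energy
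\begin{equation}\label{J}
J(N):=\inf\big\{\mathcal E(\vu):\ u_j\in H^1(\R,\mathbb C),\ \langle u_i,u_j\rangle=\delta_{ij}\big\},
\end{equation}
where
\[
\mathcal E(\vu)=\int_\R\Big(\sum_{j=1}^N|u_j'|^2-\frac1p\rho^p\Big).
\]
A minimizing sequence can split into clusters that move apart. This is excluded by the \emph{binding inequalities}
\begin{equation}\label{binding}
J(N+M)<J(N)+J(M),\qquad N,M\ge1.
\end{equation}
Gontier, Lewin and Nazar \cite[Conjecture 2]{GLN} conjectured that, in $\R^d$, all these inequalities hold whenever $1<p<\min(2,1+2/d)$. On the line this is the range $1<p<2$.

For small exponents, the conjecture was proved in \cite{GLN}. The result there covers $1<p<p_c(d)$, with $p_c(1)>1.614$. For the other exponents, the same paper gives minimizers for $N=2$ and along an unspecified sequence $N_j\to\infty$.

For $d=1$ and $p=2$, Frank, Gontier and Lewin \cite{FGL} showed that $J(N)=NJ(1)$ and that there is no minimizer if $N\ge2$.

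For $d=1$ and $p$ close to $2$, Chen, Guo, Luo and Wei analysed the case $N=2$ in \cite{CGLW1}. In \cite{CGLW2} they proved that for each $N$ there is a small $\delta_N>0$ such that $J(N)$ is attained for $2-\delta_N<p<2$.

These existence results all rest on the following criterion from \cite{GLN}. Two minimizers with decay rates $\ka\le\ka_N$ attract each other at large distance if
\begin{equation}\label{criterion}
\ka>(p-1)\ka_N .
\end{equation}
To use it for all particle numbers, one has to know the decay rates of all minimizers up to a relative error $2-p$. We ask instead \emph{whether two clusters still bind when \eqref{criterion} fails}. If $\ka<(p-1)\ka_N$, the nonlinear attraction and the cost of orthogonality have the same exponential order, so the sign of a coefficient has to be determined.

Our first result is a pointwise bound that does not depend on $N$.

\begin{theorem}\label{th:density}
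Let $1<p<2$ and $N\ge1$. Every ground state of \eqref{system} satisfies
\[
p\,\|\rho\|_\infty^{3-p}\le\Big(\frac{27}{50}\Big)^2 .
\]
\end{theorem}

The number $27/50$ cannot be replaced by one below $1/2$, as the case $N=1$, $p\to2$ shows. Our main result is the following.

\begin{theorem}\label{th:main}
Let $1<p<2$. Then \eqref{binding} holds for all $N,M\ge1$. Consequently, for every $N$, all minimizing sequences for $J(N)$ are compact up to translations, and \eqref{system} has a ground state $\vu$ with $\mathcal E(\vu)=J(N)$.
\end{theorem}

\begin{remark}\rm\quad
\begin{itemize}
\item[(1)] Theorem \ref{th:main} is the full statement of \cite[Conjecture 2]{GLN} for $d=1$. By \cite{FGL} it fails at $p=2$. Our proof is one-dimensional and does not decide the conjecture for $d\ge2$.
\item[(2)] By the scaling argument of \cite[Section 1.3]{GLN}, the corresponding Gagliardo--Nirenberg inequality for $N$ orthonormal functions on $\R$ has an optimizer for every $N$ and every $1<p<2$.
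\end{itemize}
\end{remark}

Seen from a ground state $\vu$, a distant cluster with decay rate $\ka$ looks like a small multiple of $e^{-\ka x}$. This leads to the limit problem
\begin{equation}\label{limit}
-\psi''-V\psi=-\ka^2\psi\quad\hbox{in }\R,\qquad \psi-e^{-\ka x}\in H^2(\R).
\end{equation}
The next theorem is the main step towards Theorem \ref{th:main}. It says that the reflection coefficient of $V$ at the energy $-\ka^2$ has the attractive sign.

\begin{theorem}\label{th:limit}
Let $1<p<2$ and let $\vu$ be a ground state of \eqref{system}. Suppose that
\[
\sqrt{-J(1)}\le\ka<(p-1)\ka_N
\]
and that $H$ has exactly $N$ eigenvalues in $(-\infty,-\ka^2]$. Then \eqref{limit} has a unique solution $\psi$. It satisfies $\int_\R\psi u_j=0$ for all $j$, and
\[
\beta:=\int_\R Ve^{-\ka x}\psi\,dx>0 .
\]
\end{theorem}

The scheme of the proof resembles that of Yin and Zou \cite{YZ}, who treated cooperative systems with critical exponent, building on \cite{AFP,CZ}. They argue by induction on the number of components. Given a least energy solution of a smaller system, they add a component of small amplitude $s$. Because $p<2$, the gain $|s|^p$ exceeds the cost $s^2$, and the resulting strict inequality restores compactness. Here the small component is the tail of the second cluster. Gain and cost are both of order $s^2$, and Theorem \ref{th:limit} shows that $p<2$ still decides the comparison.

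The bound $\ka^2\ge-J(1)$ and the use of orthonormalized distant clusters as trial states are from \cite{GLN}. Lemma \ref{lem:identities} is a perturbed form of the classical first integrals of the cubic (Garnier) system, which are used at $p=2$ in \cite{CGLW2,FGL}.

Section \ref{sec2} collects preliminary results and proves Theorem \ref{th:density}. Theorem \ref{th:limit} is proved in Section \ref{sec3}, and Theorem \ref{th:main} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

Throughout, $1<p<2$, $J(0):=0$, and
\[
\e=2-p,\qquad r=\frac{\e}{p-1},\qquad \tau=\frac{rp}2 .
\]
We use the following results of \cite[Lemma 12, Theorem 14, Propositions 16 and 20]{GLN}.

\begin{lemma}\label{lem:GLN}\quad
\begin{itemize}
\item[(1)] $J(N+M)\le J(N)+J(M)$ for all $N,M$.
\item[(2)] If $J(N)<J(N-M)+J(M)$ for $1\le M<N$, then the minimizing sequences for $J(N)$ are compact up to translations, and $J(N)$ is attained.
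\item[(3)] After a unitary change of its components, every minimizer of $J(N)$ is a ground state.
\item[(4)] If $J(N)$ and $J(M)$ have minimizers with decay rates $\ka_N\ge\ka$ satisfying \eqref{criterion}, then $J(N+M)<J(N)+J(M)$.
\end{itemize}
\end{lemma}

It is classical that $J(1)$ is attained by the soliton $Q$, with
\begin{equation}\label{soliton}
Q^{2p-2}=p\ka_*^2\sech^2\big((p-1)\ka_*x\big),\qquad J(1)=-\frac{3-p}{p+1}\ka_*^2 ,
\end{equation}
where $\ka_*>0$ is determined by $\int Q^2=1$.

Let $\vu$ be a ground state. Since $u_1$ has no zero, $\rho$ is positive and smooth. The potential $V$ decays exponentially. Hence $u_j\sim c_j^\pm e^{-\ka_j|x|}$ as $x\to\pm\infty$, with $c_j^\pm\ne0$, and these asymptotics can be differentiated.

\medskip\noindent{\bf Normalization.} In the rest of this section and in Section \ref{sec3} we change the unit of length. With $a^2=\max V/p$, we replace $u_j$, $Q$, $V$ by $a^{-1/2}u_j(x/a)$, $a^{-1/2}Q(x/a)$, $a^{-2}V(x/a)$, and we divide $\ka_j,\ka_*,\ka$ by $a$. The $u_j$ remain orthonormal and satisfy $u_j''=(\ka_j^2-V)u_j$. Moreover,
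\begin{equation}\label{normal}
V=py,\qquad \rho=\rho_*y^{1+r},\qquad 0<y\le\max y=1,
\end{equation}
where $\rho_*=\max\rho$. Theorem \ref{th:density} becomes the statement $\rho_*\le27/50$. We put
\[
t=\frac{\rho'}{2\rho},\qquad \ve=\frac{\vu}{\sqrt\rho}\in\mathbb S^{N-1}.
\]
The next lemma is a gradient bound of Modica type.

\begin{lemma}\label{lem:gradient}
We have $y'=2(p-1)ty$, $\ t'=2|\ve'|^2-(p-1)y$ and $t^2+y\le1$. Moreover, $\ka_N\le1$ and $\ka_1\le\sqrt2$.
\end{lemma}

\begin{proof}
The first identity follows from \eqref{normal}. The function $|\vu'|^2-\sum\ka_j^2u_j^2+V\rho/p$ has zero derivative and tends to zero at infinity, so it vanishes. Therefore
\[
\rho''=4|\vu'|^2-2(p-1)y\rho .
\]
Since $|\vu'|^2=\rho(t^2+|\ve'|^2)$, this is the second identity.

It follows that $(t^2+y)'=4t|\ve'|^2$. Starting at any point, move in the direction in which $\rho$ increases, up to the first critical point of $\rho$. Along the way $t^2+y$ does not decrease, and at the end it equals $y\le1$. Finally, $|t|\to\ka_N$ at infinity, and $\ka_1^2\le\max V<2$.
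\end{proof}

\begin{proof}[Proof of Theorem \ref{th:density}]
Assume that $\rho(0)=\rho_*$, and let $v=\ve(0)\cdot\vu$, so that $\int v^2=1$. Put $\varphi(x)=\int_0^x|\ve'|$. Let $X\in(0,\infty]$ be the first point where $\varphi=\pi/2$, with $X=\infty$ if there is none. Then $v^2\ge\rho\cos^2\varphi$ on $[0,X)$. Define
\[
\gamma(\varphi)=\frac{\cos^2\varphi}{\sqrt{1.08}\,(1+0.4\sin\varphi)} .
\]
With $s=\sin\varphi\in[0,1]$ and $\dot\gamma=d\gamma/d\varphi$, we have
\[
\gamma^2+\frac12\dot\gamma^2=\cos^2\varphi\ \frac{1.08+1.6s+1.32s^2-0.08s^4}{1.08(1+0.4s)^4}\le\cos^2\varphi .
\]
Indeed, the denominator exceeds the numerator by at least $s(0.128-0.2832s+0.276s^2)\ge0$.

Now let $W=\rho\,\gamma(\varphi)^2/(1-t)$ and $b=\gamma\varphi'/(1-t)$. By Lemma \ref{lem:gradient}, in particular $(p-1)y\le1-t^2$,
\[
\frac{W'}\rho=\gamma^2\Big(\frac{2t}{1-t}-\frac{(p-1)y}{(1-t)^2}\Big)+2\dot\gamma b+2b^2
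\ge-\gamma^2-\frac12\dot\gamma^2\ge-\cos^2\varphi .
\]
Also $W\to0$ as $x\to X$; if $X=\infty$, this holds because $t\to-\ka_N$. Hence $\int_0^\infty v^2\ge W(0)=\frac{25}{27}\rho_*$. The same bound holds on $(-\infty,0)$, and so $\rho_*\le27/50$.
\end{proof}

\begin{lemma}\label{lem:kappa}
If $\ka>0$ and $\ka^2\ge\frac{3-p}{p+1}\ka_*^2$, then $\ka\ge0.534(1+0.4\e)$.
\end{lemma}

\begin{proof}
In the normalization \eqref{normal}, $Q^2=\rho_*\big(\ka_*\sech((p-1)\ka_*x)\big)^{2+2r}$. Thus
\[
1=2\rho_*\ka_*^{1+2r}b_r,\qquad b_r=(1+r)\int_0^1(1-s^2)^r\,ds .
\]
We have $b_r\le(3/2)^r$. For $r\le1$ this is Jensen's inequality for $(1+s)^r$ and the probability measure $(1+r)(1-s)^rds$, whose mean is at most $1/2$. For $r\ge1$ it follows from $b_r\le\frac23(1+r)$.

Let $m_0=25/27$. Theorem \ref{th:density} gives $\ka_*^{1+2r}\ge m_0(2/3)^r$. Since $1+2r=\frac{1+\e}{1-\e}$ and $2\log(\frac32m_0^2)<0.51$, we obtain
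\[
\ka^2\ge\frac{1+\e}{3-\e}\,m_0^2\Big(\frac32m_0^2\Big)^{-\frac{2\e}{1+\e}}
\ge m_0^2\,\frac{1+0.49\e}{3-\e}\ge0.534^2(1+0.4\e)^2 .\qedhere
\]
\end{proof}

Next we compare $V$ with a multiple of $\rho$. Define
\begin{equation}\label{theta}
\theta=\frac{p(p-1)2^r}{2\rho_*},\qquad \sigma=V-2\theta\rho=py\big(1-(p-1)(2y)^r\big).
\end{equation}
As a function of $y$, $\sigma$ is largest at $y=1/2$. Also $(p-1)2^r=2^r/(1+r)\ge\frac e2\log2$. Together with Theorem \ref{th:density}, these facts give
\begin{equation}\label{sigma}
\sigma\le\frac{\e p}2,\qquad \theta\ge0.87p .
\end{equation}

\begin{lemma}\label{lem:identities}
Let $0<\lambda<\ka_N^2$ and $d_j=\ka_j^2-\lambda$. For a solution $w$ of $w''=(\lambda-V)w$ on an interval, put
\[
E_w=w'^2+(V-\lambda)w^2,\qquad Y_w=\frac12\rho w^2+\frac12\sum_j\frac{(u_j'w-u_jw')^2}{d_j}.
\]
Put also
\[
F=1-\theta\sum_j\frac{u_j^2}{d_j},\qquad P=V-\lambda-\theta\rho-\theta\sum_j\frac{u_j'^2}{d_j},\qquad \Delta=\frac14F'^2-FP .
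\]
Then $E_w'=V'w^2$, $Y_w'=\rho'w^2$, and
\begin{equation}\label{form}
\big(Fw'^2-F'ww'+Pw^2\big)'=\sigma'w^2,\qquad \Delta'=-\sigma'F .
\end{equation}
Where $w\ne0$, the function $K=Fw'/w-F'/2$ satisfies $FK'=\Delta-K^2$.
\end{lemma}

\begin{proof}
The first two identities follow by differentiation, using $(u_j'w-u_jw')'=d_ju_jw$. The quadratic form in \eqref{form} equals $E_w-2\theta Y_w$, so its derivative is $\sigma'w^2$. This holds for all solutions $w$, and comparing coefficients gives
\[
F''=2P+2(\lambda-V)F,\qquad P'=\sigma'+(\lambda-V)F' .
\]
Hence $\Delta'=-\sigma'F$. With $m=w'/w$ we also get $K'=-(Fm^2-F'm+P)$, which gives the last assertion.
\end{proof}

At $p=2$ we would have $\sigma=0$. The following lemma controls the error caused by $\sigma'$.

\begin{lemma}\label{lem:form}
If $p\ge3/2$, then for all real $w\in H^1(\R)$,
\[
-\int_\R\sigma'w^2\le\tau\int_\R\Big(\frac15\big(w'^2-Vw^2\big)+0.528\,w^2\Big).
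\]
\end{lemma}

\begin{proof}
Here $r\le1$. Let $z=2y-1\in(-1,1]$ and
\[
e_r(z)=\int_0^z(1+s)^{r-1}ds,\qquad \Lambda(z)=(1+z)\sqrt{2(1-z)} .
\]
Then $\sigma'=-\tau e_r(z)z'$, and $|z'|\le(p-1)\Lambda(z)$ by Lemma \ref{lem:gradient}. Put $h=\frac5{16}(z^2-0.56)$ and $q(z)=0.49(z^2-0.56)^2\ge5h^2$. Expanding $\int(w'+5hw)^2\ge0$ gives $\frac15\int w'^2\ge\int(h'-q)w^2$. It therefore suffices to prove that
\[
\Xi(z):=(p-1)\Lambda(z)\Big|e_r(z)-\frac58z\Big|+\frac p{10}(1+z)+q(z)\le0.528 .
\]
For $|z|\le\frac12$ we have $q\le0.154-0.426z^2$. On $[-1,-\frac12]$ and on $[\frac12,1]$ the function $q$ is convex, with
\[
q(\pm0.5)<0.0471,\qquad q(\pm0.8)<0.0032,\qquad q(\pm1)<0.095 .
\]

\noindent{\bf Case 1.} $z\ge0$. Since $e_r$ is increasing and convex in $r$,
\[
\tfrac58z\le\log(1+z)\le e_r\le\log(1+z)+r\big(z-\log(1+z)\big).
\]
On $[0,1]$ we have $\log(1+z)-\frac58z\le0.096$ and $z-\log(1+z)\le0.307z$. Hence
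\[
(p-1)\big|e_r-\tfrac58z\big|\le0.096+\e(0.307z-0.096).
\]
Since $\sqrt{2(1-z)}\,(0.307z-0.096)\le0.1$ and $p/10=0.2-0.1\e$, we get
\[
\Xi\le0.096\Lambda+0.2(1+z)+q,\qquad\hbox{where }0.096\Lambda\le0.148 .
\]
\begin{itemize}
\item On $[0,0.5]$, $\Xi\le0.502+0.2z-0.426z^2<0.526$.
\item On $[0.5,0.8]$, $\Xi\le0.348+0.2z+q$. This function is convex and is below $0.512$ at both endpoints.
\item On $[0.8,1]$, put $s=1-z$. Then $0.096\Lambda\le0.272\sqrt s$ and $q\le0.095-0.459s$. So $\Xi\le0.495+0.272\sqrt s-0.659s<0.524$.
\end{itemize}

\noindent{\bf Case 2.} $z\le0$. Now $\log(1+z)\le e_r\le z$, so
\[
\Xi\le\sqrt{2(1-z)}\,\ell(z)+0.2(1+z)+q,\qquad \ell(z)=(1+z)\big(\tfrac58z-\log(1+z)\big).
\]
The function $\ell$ is concave on $(-1,-0.2]$, so it lies below its tangents there.
\begin{itemize}
\item On $(-1,-0.8]$, use $\ell\le0.222+0.23(z+0.8)$ and $\sqrt{2(1-z)}\le2$. The resulting bound is convex and is below $0.488$ at both endpoints.
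\item On $[-0.8,-0.5]$, use $\ell\le0.226-0.138(z+0.65)$ and $\sqrt{2(1-z)}\le(3-z)/2$. The resulting bound is convex and is below $0.513$ at both endpoints.
\item On $[-0.5,0]$, put $s=-z$. From $-(1-s)\log(1-s)\le s-s^2/2$ we get $\ell\le\frac38s+\frac18s^2$. With $\sqrt{2(1-z)}\le\sqrt3$, this gives $\Xi\le0.354+0.45s-0.209s^2<0.527$.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Theorem \ref{th:limit}}\label{sec3}

We keep the normalization \eqref{normal}, which does not affect the sign of $\beta$. Put
\[
\kb=\frac\ka{p-1},\qquad D_j=\ka_j^2-\ka^2 .
\]
The hypotheses, \eqref{soliton} and Lemmas \ref{lem:gradient} and \ref{lem:kappa} give
\begin{equation}\label{range}
0.534(1+0.4\e)\le\ka<\kb<\ka_N\le1 .
\end{equation}
In particular $\ka<1-\e$, so $\e<0.39$ and $r<1$. We fix the parameters
\begin{gather*}
\mu=0.525-0.15\e,\qquad \omega=0.45\tau,\qquad \lambda=\ka^2+\omega,\qquad C_0=0.528-\frac\lambda5,\\
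\omega_*=2\mu\ka\tau=\e\mu(\ka+\kb).
\end{gather*}
From now on $d_j=D_j-\omega$, $F$ and $\Delta$ refer to this value of $\lambda$.

\begin{lemma}\label{lem:parameters}
For $j=1,\dots,N$ we have
\begin{itemize}
\item[(1)] $\omega<\omega_*<D_j$;
\item[(2)] $\lambda-\e p/2>\mu^2$;
\item[(3)] $0<\tau C_0\le(2\mu+\tau/5)\,\omega$;
\item[(4)] $\displaystyle\frac\theta{d_j}+\frac{\tau C_0\omega}{D_jd_j^2}<\frac\theta{D_j-\omega_*}$.
\end{itemize}
\end{lemma}

\begin{proof}
From \eqref{range} and $\tau\ge\e+\e^2/2$ we get
\[
\lambda\ge0.285+0.678\e+0.27\e^2,\qquad C_0\le0.471-0.135\e,\qquad \omega_*\ge(0.56+0.03\e)\tau .
\]
Also $D_j>\kb^2-\ka^2=2\kb\ka\tau>\omega_*$. This proves (1). In particular $\lambda<\ka_N^2\le1$, so $C_0>0$. Next,
\[
\lambda-\frac{\e p}2-\mu^2\ge0.009375-0.1645\e+0.7475\e^2 ,
\]
and the right side has negative discriminant. This proves (2). Part (3) follows from $0.45(2\mu+\tau/5)\ge0.4725-0.045\e$.

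Part (4) is equivalent to $\theta(\omega_*-\omega)\frac{D_jd_j}{D_j-\omega_*}>\tau C_0\omega$. With $s=D_j-\omega_*>0$,
\[
\frac{D_jd_j}{D_j-\omega_*}=\frac{(s+\omega_*)(s+\omega_*-\omega)}s\ge\big(\sqrt{\omega_*}+\sqrt{\omega_*-\omega}\big)^2\ge1.16\,\tau .
\]
By \eqref{sigma} it remains to note that, for $\e<0.39$,
\[
0.87(2-\e)(0.11+0.03\e)\cdot1.16\ge0.222-0.063\e>0.45\,C_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limit}]
Since $V=O(e^{-2(p-1)\ka_N|x|})$, we have $Ve^{-\ka x}\in L^2$ and $Ve^{-2\ka x}\in L^1$. The number $-\ka^2$ is not in the spectrum of $H$. So the unique solution of \eqref{limit} is
\[
\psi=e^{-\ka x}+(H+\ka^2)^{-1}(Ve^{-\ka x}).
\]
The Wronskian $u_j'\psi-u_j\psi'$ vanishes at $\pm\infty$ and has derivative $D_ju_j\psi$. Hence $\int\psi u_j=0$. Taking $j=1$ shows that $\psi$ changes sign. Let $x_0$ be its first zero, so that $\psi>0$ on $(-\infty,x_0)$.

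Suppose by contradiction that $\beta\le0$. The function $-e^{-\ka x}(\psi'+\ka\psi)$ vanishes at $+\infty$ and has derivative $Ve^{-\ka x}\psi$. It therefore equals $-\beta+\int_{-\infty}^xVe^{-\ka s}\psi\,ds$, and so
\begin{equation}\label{repulsive}
-\psi'\ge\ka\psi\ge0\qquad\hbox{on }(-\infty,x_0].
\end{equation}
We shall derive two incompatible inequalities for the values $u_j(x_0)$.

Choose the signs so that $u_j>0$ near $-\infty$. Let $f$ solve $f''=(\lambda-V)f$ with $f\sim e^{\sqrt\lambda x}$ at $-\infty$. If $w$ is one of $f,u_1,\dots,u_N$, then $w'\psi-w\psi'$ is a positive multiple of $\int_{-\infty}^xw\psi$. This excludes a first zero of $w$ in $(-\infty,x_0]$. The Wronskians of these functions with each other then show that $m=f'/f$ and $m_j=u_j'/u_j$ satisfy
\begin{equation}\label{order}
m<m_N<\dots<m_1\qquad\hbox{on }(-\infty,x_0].
\end{equation}

\medskip\noindent{\bf Step 1} ($y\le1-\kb^2$ on $(-\infty,x_0]$).

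Otherwise there is a first point $x_2<x_0$ with $y(x_2)=1-\kb^2$. By Lemma \ref{lem:gradient}, $|(\artanh\sqrt{1-y})'|\le p-1$ on $(-\infty,x_2]$. On this interval, therefore,
\[
V\ge p\sech^2\xi\ge2(p-1)^2\sech^2\xi=:\widetilde V,\qquad \xi=\artanh\kb+(p-1)(x_2-x).
\]
The function $\widetilde\psi=e^{-\ka x}(\tanh\xi-\kb)$ solves $\widetilde\psi''=(\ka^2-\widetilde V)\widetilde\psi$. It is positive for $x<x_2$ and vanishes at $x_2$. Hence $\psi\widetilde\psi'-\psi'\widetilde\psi$ is nondecreasing on $(-\infty,x_2]$ and negative at $x_2$. On the other hand, \eqref{repulsive} gives
\[
\psi\widetilde\psi'-\psi'\widetilde\psi\ge\psi(\widetilde\psi'+\ka\widetilde\psi)=-(p-1)\psi e^{-\ka x}\sech^2\xi .
\]
The right side tends to $0$ at $-\infty$ because $\ka<p-1$. This is a contradiction.

We record a consequence. By Bernoulli's inequality, $(2y)^r\le1+\e\eta$ on $(-\infty,x_0]$, where $\eta=(1-2\kb^2)_+\kb/\ka$. By \eqref{range},
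\[
2\eta\kb\le\frac{2\cdot0.43\cdot0.285}{0.534}<0.46<\mu .
\]
Since $\ka<\kb<\ka_j\le\sqrt2<3\kb$, we also have
\[
D_j=(\ka_j-\kb)(\ka_j+\kb)+(\kb-\ka)(\kb+\ka)\le2\kb(2\ka_j-\kb-\ka).
\]
Thus
\begin{equation}\label{factor}
(2y)^rD_j\le D_j+2\e\mu\ka_j-\omega_*\qquad\hbox{on }(-\infty,x_0].
\end{equation}

\medskip\noindent{\bf Step 2} (the gain from $p<2$).

We claim that if $x_1\le x_0$ and $t\ge\mu$ on $(-\infty,x_1]$, then
\begin{equation}\label{gain}
\psi'^2+\Big(\frac{3-p}2V-\ka^2\Big)\psi^2\ge\theta\sum_j\frac{(u_j'\psi-u_j\psi')^2}{D_j-\omega_*}\qquad\hbox{at }x_1 .
\end{equation}
Let $\zeta_j=\int_{-\infty}^xu_j\psi=(u_j'\psi-u_j\psi')/D_j$. On $(-\infty,x_0]$ we have $\zeta_j,\zeta_j'\ge0$, and \eqref{repulsive} gives
\[
\zeta_j''=D_j\zeta_j+2u_j\psi'\le D_j\zeta_j-2\ka\zeta_j' .
\]
So $e^{(\ka_j+\ka)x}\big((\ka_j-\ka)\zeta_j-\zeta_j'\big)$ is nondecreasing. It vanishes at $-\infty$, and hence
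\begin{equation}\label{zeta}
0\le\zeta_j'\le(\ka_j-\ka)\zeta_j .
\end{equation}
Let $E=E_\psi$ and $Y=Y_\psi$ be as in Lemma \ref{lem:identities}, with $\ka^2$ in place of $\lambda$. By \eqref{zeta},
\[
\zeta_j'^2+D_j\zeta_j^2-2\ka_j\zeta_j\zeta_j'=\big((\ka_j-\ka)\zeta_j-\zeta_j'\big)\big((\ka_j+\ka)\zeta_j-\zeta_j'\big)\ge0 .
\]
Summing over $j$ gives $2Y\ge\sum_j\ka_j(\zeta_j^2)'$.

Put $\Phi=(p-1)V/\rho=2\theta(2y)^{-r}$. Then $E'=\Phi Y'$, and $-\Phi'=2\e t\Phi\ge2\e\mu\Phi$ on $(-\infty,x_1]$. At $-\infty$, the functions $\Phi Y$ and $\Phi\zeta_j^2$ are $O(e^{2((p-1)\ka_N-\ka)x})$, so they decay exponentially. Moreover $E\ge0$ by \eqref{repulsive}. An integration by parts gives
\[
E(x_1)\ge(\Phi Y)(x_1)+\e\mu\sum_j\ka_jA_j,\qquad A_j=\int_{-\infty}^{x_1}\Phi\,(\zeta_j^2)' .
\]
Another integration by parts, \eqref{zeta} and $\e\mu(\ka_j+\ka)\ge\omega_*$ give
\[
A_j-(\Phi\zeta_j^2)(x_1)\ge2\e\mu\int_{-\infty}^{x_1}\Phi\zeta_j^2\ge\frac{\e\mu}{\ka_j-\ka}A_j\ge\frac{\omega_*}{D_j}A_j .
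\]
Consequently, at $x_1$,
\[
E\ge\frac{p-1}2V\psi^2+\frac\theta{(2y)^r}\sum_jD_j\zeta_j^2\,\frac{D_j-\omega_*+2\e\mu\ka_j}{D_j-\omega_*}.
\]
In view of \eqref{factor}, this proves \eqref{gain}.

\medskip\noindent{\bf Step 3} (an upper bound at $x_0$).

Let $K=Fm-F'/2$. At $-\infty$ we have $F\to1$, $\Delta\to\lambda$ and $K\to\sqrt\lambda>\mu$. Let $x_1\le x_0$ be maximal such that $F>0$ and $K>\mu$ on $(-\infty,x_1)$. We can write
\[
K=Fm+(1-F)\bar m,\qquad \bar m=\frac{\sum_jm_ju_j^2/d_j}{\sum_ju_j^2/d_j},\qquad t=\frac{\sum_jm_ju_j^2}{\sum_ju_j^2}.
\]
By \eqref{order}, $m<\bar m$. Since $m_j$ decreases with $j$ and $1/d_j$ increases, Chebyshev's sum inequality gives $\bar m\le t$. So on $(-\infty,x_1]$,
\[
t\ge\bar m\ge K\ge\mu,\qquad F'=-2(1-F)\bar m\le0 .
\]
In particular \eqref{gain} holds at $x_1$. Furthermore, \eqref{form}, \eqref{sigma} and Lemma \ref{lem:parameters}(2) give, on $(-\infty,x_1]$,
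\[
\Delta=\lambda-\sigma F-\int_{-\infty}^x\sigma|F'|\ge\lambda-\frac{\e p}2>\mu^2 .
\]

Suppose that $x_1<x_0$. If $F(x_1)>0$, then $K(x_1)=\mu$ and $K'(x_1)\le0$. This contradicts $FK'=\Delta-K^2$.

If $F(x_1)=0$, then at $x_1$ the weights $\theta u_j^2/d_j$ sum to one. With $n=-\psi'/\psi\ge\ka$, \eqref{gain} and Jensen's inequality give
\[
n^2-\ka^2+\frac{3-p}2V\ge\theta\sum_j\frac{u_j^2}{d_j}(n+m_j)^2\ge(n+\mu)^2 .
\]
Hence $\frac{3-p}2V\ge(\ka+\mu)^2>1$. But $\frac{3-p}2V\le\frac98(1-\kb^2)<1$ by Step 1, again a contradiction.

Therefore $x_1=x_0$. Since $\psi(x_0)=0\ne\psi'(x_0)$, we conclude that
\begin{equation}\label{upper}
K(x_0)\ge\mu,\qquad \theta\sum_j\frac{u_j(x_0)^2}{D_j-\omega_*}\le1 .
\end{equation}

\medskip\noindent{\bf Step 4} (a lower bound at $x_0$).

The interval $[-\lambda,-\ka^2]$ does not meet the spectrum of $H$. Let $G=(H+\lambda)^{-1}\delta_{x_0}\in H^1(\R)$ and $g=G(x_0)$. To the left of $x_0$, $G$ is a multiple of $f$. So $G'(x_0-)=m(x_0)g$ and $G'(x_0+)=m(x_0)g-1$. Integrating \eqref{form} on both sides of $x_0$, we find
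\[
\int_\R\sigma'G^2=2K(x_0)g-F(x_0).
\]
Since $\int(G'^2-VG^2)=g-\lambda\|G\|_2^2$, Lemma \ref{lem:form} gives
\begin{equation}\label{green}
F(x_0)\le\Big(2K(x_0)+\frac\tau5\Big)g+\tau C_0\|G\|_2^2 .
\end{equation}

Let $\nu$ be the spectral measure of $H$ associated with $\delta_{x_0}\in H^{-1}(\R)$, so that $(H+s)^{-1}(x_0,x_0)=\int(\xi+s)^{-1}d\nu(\xi)$. It has mass $u_j(x_0)^2$ at $-\ka_j^2$, and the rest of it is carried by $(-\ka^2,\infty)$. The solution $\psi$ decays at $+\infty$ and vanishes at $x_0$, so $(H+\ka^2)^{-1}(x_0,x_0)=0$. Subtracting this from $g$, we get
\[
g=-\omega\int\frac{d\nu(\xi)}{(\xi+\lambda)(\xi+\ka^2)}<0,\qquad\hbox{while}\qquad \|G\|_2^2=\int\frac{d\nu(\xi)}{(\xi+\lambda)^2}.
\]
By \eqref{upper} and Lemma \ref{lem:parameters}(3), the coefficient of $g$ in \eqref{green} is at least $\tau C_0/\omega$. Hence
\begin{align*}
F(x_0)\le\tau C_0\Big(\frac g\omega+\|G\|_2^2\Big)
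&=-\tau C_0\omega\int\frac{d\nu(\xi)}{(\xi+\lambda)^2(\xi+\ka^2)}\\
&\le\tau C_0\omega\sum_j\frac{u_j(x_0)^2}{D_jd_j^2}.
\end{align*}
By the definition of $F$ and Lemma \ref{lem:parameters}(4),
\[
1\le\sum_j\Big(\frac\theta{d_j}+\frac{\tau C_0\omega}{D_jd_j^2}\Big)u_j(x_0)^2<\theta\sum_j\frac{u_j(x_0)^2}{D_j-\omega_*}.
\]
This contradicts \eqref{upper}. Thus $\beta>0$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec4}

We return to the original unit of length. In the next two lemmas, $\vu$ and $\vv$ are ground states that minimize $J(N)$ and $J(M)$, with decay rates $\ka_N>\ka$. The symbols $\rho$, $V$ and $H$ refer to $\vu$.

\begin{lemma}\label{lem:gap}
We have $\ka^2\ge-J(1)$. If $J(N+M)=J(N)+J(M)$, then $H$ has exactly $N$ eigenvalues in $(-\infty,-\ka^2]$.
\end{lemma}

\begin{proof}
By the convexity of $s\mapsto s^p$ and the equation for $v_M$,
\[
J(M-1)\le\mathcal E(v_1,\dots,v_{M-1})\le J(M)+\ka^2 .
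\]
Since $J(M)\le J(M-1)+J(1)$, the first claim follows.

Suppose that $H$ has a normalized eigenfunction $\phi$, orthogonal to $u_1,\dots,u_N$, with eigenvalue at most $-\ka^2$. Strict convexity gives $J(N+1)\le\mathcal E(\vu,\phi)<J(N)-\ka^2$. Then
\[
J(N+M)\le J(N+1)+J(M-1)<J(N)+J(M).\qedhere
\]
\end{proof}

\begin{lemma}[strict upper bound]\label{lem:comparison}
Let $\chi\in H^1(\R)$ be real and $\Psi=e^{-\ka x}+\chi$. Assume that $\int\Psi u_j=0$ for all $j$ and that
\[
\int_\R(\chi'^2+\ka^2\chi^2)<\int_\R V\Psi^2\le+\infty .
\]
Then $J(N+M)<J(N)+J(M)$.
\end{lemma}

\begin{proof}
We may assume that $v_M\sim ce^{-\ka x}$ at $+\infty$, with $c>0$. Put $v_i^R=v_i(\cdot+R)$ and $s=ce^{-\ka R}$, and let $R\to\infty$. Then $v_i^R/s\to\delta_{iM}e^{-\ka x}$ pointwise, and $|v_i^R|/s\le Ce^{-\ka x}$.

Let $w_i$ be the projection of $v_i^R+s\delta_{iM}\chi$ onto $\{u_1,\dots,u_N\}^\perp$. Since $\ka<\ka_N$ and $\int\Psi u_j=0$, dominated convergence gives
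\[
w_i=v_i^R+s\chi_i,\qquad \chi_i\to\delta_{iM}\chi\quad\hbox{in }H^1(\R).
\]
Let $H_R=-\partial_x^2-|\vv(\cdot+R)|^{2p-2}$. Let $L$ be the diagonal matrix of its eigenvalues on $v_1^R,\dots,v_M^R$, so that $L_{MM}=-\ka^2$. Define the matrices
\[
B_{ik}=\langle v_i^R,\chi_k\rangle,\qquad X_{ik}=\langle\chi_i,\chi_k\rangle,\qquad Z_{ik}=\langle\chi_i,H_R\chi_k\rangle ,
\]
the last in the sense of forms. We have $B\to0$, because $v_i^R\rightharpoonup0$. The matrices $S_{ik}=\langle w_i,w_k\rangle$ and $T_{ik}=\langle w_i,H_Rw_k\rangle$ satisfy
\begin{gather*}
S=I+s(B+B^\top)+s^2X=I+o(s),\\
T-SL=s(LB-BL)+s^2(Z-XL).
\end{gather*}
A commutator has zero trace, so
\[
\Tr(S^{-1}T)-\Tr L=s^2\int_\R(\chi'^2+\ka^2\chi^2)+o(s^2).
\]

The family $\widetilde{\mathbf w}=S^{-1/2}\mathbf w$ is orthonormal and orthogonal to the $u_j$. Its density $\widetilde\rho$ satisfies $\widetilde\rho/s^2\to\Psi^2$ pointwise. By the convexity of the $p$-th power,
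\[
\mathcal E(\widetilde{\mathbf w})\le J(M)+\Tr(S^{-1}T)-\Tr L .
\]
Moreover,
\[
J(N+M)\le\mathcal E(\vu,\widetilde{\mathbf w})=J(N)+\mathcal E(\widetilde{\mathbf w})-\frac1p\int_\R\big((\rho+\widetilde\rho)^p-\rho^p-\widetilde\rho^{\,p}\big).
\]
The last integrand is nonnegative, and after division by $ps^2$ it tends pointwise to $V\Psi^2$. By Fatou's lemma,
\[
\limsup_{R\to\infty}\frac{J(N+M)-J(N)-J(M)}{s^2}\le\int_\R(\chi'^2+\ka^2\chi^2)-\int_\R V\Psi^2<0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We use induction on the number of components. The level $J(1)$ is attained. Let $n\ge2$ and assume that $J(1),\dots,J(n-1)$ are attained. By Lemma \ref{lem:GLN}(1) and (2), it suffices to exclude
\begin{equation}\label{equality}
J(N+M)=J(N)+J(M),\qquad N+M=n,\quad N,M\ge1 .
\end{equation}
Suppose that \eqref{equality} holds. Take ground states $\vu$ and $\vv$ that minimize $J(N)$ and $J(M)$, labelled so that their decay rates satisfy $\ka_N\ge\ka$.

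\medskip\noindent{\bf Case 1.} $\ka>(p-1)\ka_N$. Then \eqref{equality} contradicts Lemma \ref{lem:GLN}(4).

\medskip\noindent{\bf Case 2.} $\ka=(p-1)\ka_N$. Take $\chi=-\sum_j\big(\int e^{-\ka x}u_j\big)u_j$. Then $\Psi=e^{-\ka x}+\chi$ is orthogonal to the $u_j$, and $V\Psi^2$ has a positive limit at $-\infty$. So $\int V\Psi^2=\infty$, and Lemma \ref{lem:comparison} contradicts \eqref{equality}.

\medskip\noindent{\bf Case 3.} $\ka<(p-1)\ka_N$. By Lemma \ref{lem:gap}, Theorem \ref{th:limit} applies. Let $\psi$ solve \eqref{limit} and put $\chi=\psi-e^{-\ka x}$. Then $\int\psi u_j=0$ and $-\chi''+\ka^2\chi=V\psi$. Therefore
\[
\int_\R(\chi'^2+\ka^2\chi^2)-\int_\R V\psi^2=\int_\R V\psi(\chi-\psi)=-\beta<0 .
\]
Again Lemma \ref{lem:comparison} contradicts \eqref{equality}.

\medskip
Hence \eqref{binding} holds whenever $N+M=n$. By Lemma \ref{lem:GLN}(2) and (3), the minimizing sequences for $J(n)$ are compact up to translations, and $J(n)$ is attained by a ground state. This closes the induction.
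\end{proof}

\end{document}
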